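\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
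\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{Inductive Counting of Number Fields by Kummer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberts, Lemke Oliver, Wang, and Wood count the $G$-extensions of a number field by discriminant when $G$ has an abelian normal subgroup $T$ and the $G/T$-extensions, weighted by unramified cohomology, are sparse. We give a short proof of their result, with a power saving error term. One Kummer cocycle replaces Poitou--Tate duality, Poisson summation, the Greenberg--Wiles formula, and the theorem of Alberts and O'Dorney. Our hypothesis follows from the one that their proof needs and their applications verify. Their printed hypothesis orders the $G/T$-extensions differently and is formally weaker. We explain this discrepancy, but remove it only for central $T$.
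\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$, an algebraic closure $\bar k$, and a transitive group $G\le S_n$ with $n\ge2$. A \emph{$G$-extension} is a field $L\subset\bar k$ of degree $n$ over $k$ whose Galois closure has group $G$, as a permutation group on the $k$-embeddings of $L$. Writing $|\cdot|$ for the absolute norm, put
\[
\cF_{n,k}(G;X)=\{G\text{-extensions }L/k : |\disc(L/k)|\le X\}.
\]
The expected size of this set goes back to Malle \cite{Mal02,Mal04}.

\begin{conjecture}\label{conj}
There are $a,b,c>0$ with $\#\cF_{n,k}(G;X)\sim cX^{1/a}(\log X)^{b-1}$.
\end{conjecture}

The index $\ind(g)$ of a permutation $g$ is $n$ minus its number of orbits, or equivalently the least number of transpositions with product $g$. Let $a(U)$ be the least index of a nonidentity element of $U\subseteq G$. Alberts, Lemke Oliver, Wang, and Wood \cite{ALOWW} established Conjecture~\ref{conj} for many groups whose elements of index $a(G)$ lie in an abelian normal subgroup. The purpose of this paper is to simplify the proof of the theorem behind these cases, \cite[Theorem 1.11]{ALOWW}. We do not treat their separate theorem on $S_3\wr B$.

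\subsection{Example Corollaries}

We begin with versions of \cite[Corollaries 1.2 and 1.10]{ALOWW} that have error terms. Say that $G$ has a \emph{power saving asymptotic of exponent $1/a$} over $k$ if
\begin{equation}\label{eq:asymp}
\#\cF_{n,k}(G;X)=X^{1/a}P(\log X)+O(X^{1/a-\delta})
\end{equation}
for some $\delta>0$ and some polynomial $P$ with positive leading coefficient.

\begin{corollary}\label{cor:nilpotent}
If $G$ is nilpotent and its elements of index $a(G)$ commute, then $G$ has a power saving asymptotic of exponent $1/a(G)$ over every number field.
\end{corollary}

\begin{corollary}\label{cor:imprimitive}
Let $V$ be a regular abelian group and $B$ a transitive group of degree $m$. Let $G\le V\wr B$ be transitive and surject onto $B$, with $T=G\cap V^m\neq1$. Assume that $k$ has a $G$-extension and that
\[
\sum_{F\in\cF_{m,k}(B;X)}|\Hom(\Cl_F,V)|\ll X^\theta .
\]
If $\theta<|V|/a(T)$, then $G$ has a power saving asymptotic of exponent $1/a(T)$. Otherwise $\#\cF_{n,k}(G;X)\ll_\epsilon X^{\theta/|V|+\epsilon}$.
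\end{corollary}

\subsection{Main Results}

Let $G_k$ be the absolute Galois group of $k$. A homomorphism $\psi\colon G_k\to G$ defines an \'etale $k$-algebra of degree $n$, whose discriminant we call $\disc\psi$. Let $T\neq1$ be an abelian normal subgroup of $G$, with quotient map $q$, and let $\Pi$ be the image of
\[
q_*\colon\Sur(G_k,G)\to\Sur(G_k,G/T).
\]
Each $\pi\in\Pi$ makes $T$ into a $G_k$-module $T(\pi)$ by conjugation. We attach three numbers to $\pi$.
\begin{enumerate}[(i)]
\item $h(\pi)=|H^1_{ur}(k,T(\pi))|$ is the (finite) number of classes that vanish on every inertia group. At an infinite place, inertia means the decomposition group.
\item $b(\pi)$ is the number of orbits of $G_k$ on $\{t\in T:\ind(t)=a(T)\}$, where $\sigma$ acts by $t\mapsto(\pi(\sigma)t\pi(\sigma)^{-1})^{\chi_{\rm cyc}(\sigma)^{-1}}$ and $\chi_{\rm cyc}$ is the cyclotomic character.
\item $d(\pi)=\min_{\psi\in q_*^{-1}(\pi)}|\disc\psi|_{S(\pi)}$. Here $S(\pi)$ consists of the places that divide $|G|\infty$ or ramify in $\pi$, and $|\mathfrak a|_S$ is the norm of the part of $\mathfrak a$ supported on $S$.
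\end{enumerate}

\begin{theorem}\label{thm:main}
Let $G$ be a transitive group of degree $n$ with an abelian normal subgroup $T\ne1$, and let $k$ be a number field that has a $G$-extension. Assume that $\theta\ge0$ satisfies
\begin{equation}\label{eq:hyp}
\sum_{\pi\in\Pi,\ d(\pi)\le X}h(\pi)\ll X^\theta .
\end{equation}
\begin{enumerate}[(i)]
\item If $\theta<1/a(T)$, then \eqref{eq:asymp} holds with $a=a(T)$ and $\deg P=b-1$, where $b=\max_{\pi\in\Pi}b(\pi)$. In particular, $\#\cF_{n,k}(G;X)\sim cX^{1/a(T)}(\log X)^{b-1}$ with $c>0$.
\item If $\theta\ge1/a(T)$, then $\#\cF_{n,k}(G;X)\ll_\epsilon X^{\theta+\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{remark}[The ordering in the hypothesis]\label{rem:ordering}
The hypothesis \eqref{eq:hyp} is not the one printed in \cite[Theorem 1.11]{ALOWW}. Put $D(\pi)=\min_{\psi\in q_*^{-1}(\pi)}|\disc\psi|$. Let $q_*\disc(\pi)$ be the pushforward discriminant of \cite[(5.2)]{ALOWW}, which is the product over all primes of the least discriminant of a local lift of $\pi$. Then
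\[
|q_*\disc(\pi)|\le d(\pi)\le D(\pi).
\]
The printed hypothesis is \eqref{eq:hyp} with $D(\pi)$ in place of $d(\pi)$. The proof in \cite[Section 6]{ALOWW} passes from it, without further argument, to
\begin{equation}\label{eq:step}
\sum_{D(\pi)\le X}\frac{h(\pi)}{|q_*\disc(\pi)|^{1/a(T)-\epsilon}}\ll 1+X^{\theta-1/a(T)+\epsilon}.
\end{equation}
Partial summation gives this only with the larger quantity $D(\pi)$ in the denominator. The step becomes valid if the hypothesis is ordered by $|q_*\disc(\pi)|$. That version is what the applications worked out in \cite[Sections 5.2 and 7]{ALOWW} verify, and it implies \eqref{eq:hyp}. Our proof also gives both conclusions from \eqref{eq:step} itself (Remark~\ref{rem:step}).

We therefore recover everything that the original argument establishes. \emph{We do not prove the statement with the printed ordering for general $T$, and we know of no proof of it.} It appears to require upper bounds for the smallest solution of an embedding problem. Proposition~\ref{prop:central} supplies these when $T$ is central.
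\end{remark}

\subsection{Method of Proof}

The argument of \cite{ALOWW} analyzes each fiber of $q_*$ twice. Its asymptotic size is quoted from Alberts and O'Dorney \cite{AO}, who use Poitou--Tate duality and Poisson summation on adelic cohomology. A uniform upper bound is then derived from the Poisson formula, the Greenberg--Wiles formula, and a contour shift with estimates for Laurent coefficients. Dominated convergence combines the two.

We instead record a lift of $\pi$ by its ramification outside $S(\pi)$. Once the local behavior on $S(\pi)$ is fixed, the possible records form a coset of a group $\Lambda$, and each record comes from at most $|T|h(\pi)$ lifts. Extracting roots produces enough cocycles to show that the quotient $C$ by $\Lambda$ is a quotient of a ray class group. The Dirichlet series of a coset is thus an \emph{average} of products of Hecke $L$-functions, up to bounded factors. Since it is an average, we need to know neither $C$ nor its order, and this is why no duality theorem is required. We add these series over $\pi$ and apply a Tauberian theorem once.

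Beyond textbook algebraic number theory, the proof uses two classical results.

\smallskip
\noindent\textbf{The convexity bound} \cite[Theorems 4 and 5]{Rad}. \emph{Let $K$ be a number field of degree $N$ and $\chi$ a character of its narrow ray class group modulo $\fm$. Then $L(z,\chi)=\prod_{\fP\nmid\fm}(1-\chi(\fP)|\fP|^{-z})^{-1}$ is entire, apart from a simple pole at $z=1$ when $\chi=1$. For $0<\eta\le\frac12$ and $\re z\ge1-\eta$,}
\begin{equation}\label{eq:convexity}
\frac{z-1}{z+1}L(z,\chi)\ll_{N,\eta}\bigl(|\disc(K/\Q)|\,|\fm|\,(1+|\im z|)^N\bigr)^{2\eta}.
\end{equation}
The reference gives the exponent $\eta$ for primitive $\chi$. Removing the Euler factors at $\fm$ costs at most a factor $2$ per prime, hence $O_{N,\eta}(|\fm|^\eta)$ in all.

\smallskip
\noindent\textbf{Landau's Tauberian theorem} \cite[Theorem B]{PTZ}. \emph{Let $\sum c_jj^{-s}$ have $c_j\ge0$ and converge for $\re s>\alpha>0$. Suppose that it continues to a strictly larger half-plane, with polynomial growth as $|\im s|\to\infty$ and no singularity except a pole of order $b\ge1$ at $\alpha$. Then $\sum_{j\le X}c_j=X^\alpha P(\log X)+O(X^{\alpha-\delta})$, where $\delta>0$ and $P$ has degree $b-1$ and positive leading coefficient.}

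\subsection{History of Related Results}

Wright \cite{Wri} proved Conjecture~\ref{conj} for abelian groups. From his work and Wood's \cite{Woo} we take M\"obius inversion over subgroups and the use of local conditions to bound the main term from below. The description of a fiber by cocycles is due to Alberts \cite{Alb21}. Extensions are counted through their inertia in \cite{Alb20,KP}, and $\Hom(\mu_e,A)$ serves as a set of ramification types in \cite{DY}.

Kummer theory and ray class characters are the tools of Cohen, Diaz y Diaz, and Olivier \cite{CDO} for quadratic extensions, and of Cohen--Morra \cite{CM} and Cohen--Thorne \cite{CT} for cubic and quartic fields with given resolvent. Lemma~\ref{lem:kummer} is a coarse version of their method that works for every finite module. It uses the standard device of covering a module by an induced one. For general $T$, Alberts \cite{Alb24} continued the Dirichlet series of a single fiber by computing local Tate pairings.

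Adding the Dirichlet series of the fibers is also an established idea. It is used in \cite{CDO}, by Kl\"uners \cite{Klu} for $C_2\wr H$, and in several variables by Alberts and Bucur \cite{AB}, whose work is the closest to ours analytically. They obtain power savings for nilpotent groups, and state the expectation that one holds in \cite[Theorem 1.11]{ALOWW}. Our contribution is the elementary and uniform treatment of the fibers.

\subsection{Layout of the Paper}

Section~\ref{sec:divisors} proves two lemmas on ramification, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:examples}, which that proof does not use, treats the corollaries and central $T$.

\subsection{Notation}

Throughout, $e=|T|$, $a=a(T)$, $b=\max_{\pi\in\Pi} b(\pi)$, and
\[
w(s)=\Bigl(\frac{as-1}{as+1}\Bigr)^b.
\]
Homomorphisms and cocycles are continuous. For each place $v$ we fix an embedding $\bar k\subset\bar k_v$, which gives decomposition and inertia groups $G_v\supseteq I_v$. At a prime $\fp$ it also gives a valuation $\nu_\fp$ on $\bar k$ with $\nu_\fp(k^\times)=\Z$. Implied constants may depend on $k$, $G$, $\theta$, and $\epsilon$, but not on $\pi$ or $S$ unless indicated. For a finite set $S$ of places, $R_S$ is the product of the norms of its finite primes. We have $c^{|S|}\ll_c R_S^\epsilon$ for each $c\ge1$.

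The exponent of $\fp$ in $\disc\psi$ depends only on the conjugacy class of $\psi|_{I_\fp}$. If $\fp\nmid|G|$, it is the index of a generator of $\psi(I_\fp)$.

\section{Ramification Divisors}\label{sec:divisors}

Fix $\pi\in\Pi$ and a submodule $A\subseteq T(\pi)$. Let $S$ be a finite set of places containing those that divide $|G|\infty$ and those whose inertia acts nontrivially on $A$.

Put $M=\Hom(\mu_e,A)$, written additively, with the action $(\sigma m)(\sigma\zeta)=\sigma(m(\zeta))$. Evaluation at a fixed generator of $\mu_e$ identifies the group $M$ with $A$, and we use this to define $\ind(m)$. The action on $M$ then becomes the one defining $b(\pi)$. So the elements of index $a$ in $M$ form at most $b(\pi)$ orbits, and exactly $b(\pi)$ if $A=T$.

Let $\fp\notin S$ have uniformizer $\varpi$. The tame character $\kappa_\fp\colon I_\fp\to\mu_e$, given by $\tau\mapsto\tau(\varpi^{1/e})/\varpi^{1/e}$, is surjective and $G_\fp$-equivariant, and every homomorphism $I_\fp\to A$ factors through it. Units of the maximal unramified extension of $k_\fp$ are $e$-th powers, so
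\begin{equation}\label{eq:tame}
\tau(\beta)/\beta=\kappa_\fp(\tau)^{\nu_\fp(\beta^e)}\qquad\text{if $\tau\in I_\fp$ and $I_\fp$ fixes $\beta^e$.}
\end{equation}
A cocycle $f\colon G_k\to A$ restricts to a $G_\fp$-equivariant homomorphism $I_\fp\to A$. Hence $f|_{I_\fp}=x_\fp\circ\kappa_\fp$ for a unique $x_\fp\in M^{G_\fp}$. This defines a homomorphism
\[
\dv\colon Z^1(G_k,A)\to\Div:=\bigoplus_{\fp\notin S}M^{G_\fp},\qquad f\mapsto(x_\fp)_\fp .
\]
For $x\in\Div$ put $\|x\|=\prod_\fp|\fp|^{\ind(x_\fp)}$. Finally, set
\[
Z=\{f\in Z^1(G_k,A): f|_{G_v}\text{ is a coboundary for all }v\in S\},\quad
\Lambda=\dv(Z),\quad C=\Div/\Lambda .
\]

\subsection{Kummer Theory}

Let $G_k$ act on functions $\beta\colon M\to\bar k$ by $(\sigma\beta)(\sigma m)=\sigma(\beta(m))$. The invariant functions form an \'etale algebra $E=\prod_ik_i$, with one field for each orbit in $M$. Each $k_i/k$ has degree at most $e$ and is unramified outside $S$. The primes $\fP_o$ of $E$ above $\fp\notin S$ correspond to the $G_\fp$-orbits $o\subseteq M$. The prime $\fP_o$ has norm $|\fp|^{|o|}$, and its valuation is $\alpha\mapsto\nu_\fp(\alpha(m))$ for any $m\in o$.

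Define a homomorphism $\rho$ from the fractional ideals of $E$ prime to $S$ to $\Div$ by
\[
\rho(\fP_o)=\sum_{m\in o}m\in M^{G_\fp}.
\]
The orbits of size one show that $\rho$ is surjective.

\begin{lemma}\label{lem:kummer}
Let $\fm=e^2\prod_{\fp\in S,\,\fp\nmid\infty}\fp$. Then $\rho$ induces a surjection onto $C$ from the product over $i$ of the narrow ray class groups of $k_i$ modulo $\fm$. In particular, $C$ is finite.
\end{lemma}

\begin{proof}
Let $\alpha\in E^\times$ be totally positive and congruent to $1$ modulo $\fm$. We must find $f\in Z$ with $\dv f=\rho((\alpha))$. The homomorphism
\[
\ev\colon\Map(M,\mu_e)\to A,\qquad \xi\mapsto\prod_{m\in M}m(\xi(m)),
\]
is $G_k$-equivariant. Choose $\beta\colon M\to\bar k^\times$ with $\beta^e=\alpha$, and consider the cocycle
\[
f(\sigma)=\ev(\sigma\beta/\beta).
\]

Let $v\in S$. By Hensel's lemma, or by positivity if $v$ is infinite, $\alpha=\gamma^e$ for some $\gamma$ in $E\otimes_k k_v=\Map(M,\bar k_v)^{G_v}$. Then $f|_{G_v}$ is the coboundary of $\ev(\beta/\gamma)$. Thus $f\in Z$.

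Let $\fp\notin S$ and $\tau\in I_\fp$. As $\tau$ acts trivially on $M$, \eqref{eq:tame} gives $f(\tau)=\prod_m m(\kappa_\fp(\tau))^{\nu_\fp(\alpha(m))}$. So the $\fp$-component of $\dv f$ is $\sum_m\nu_\fp(\alpha(m))\,m$, which is that of $\rho((\alpha))$.
\end{proof}

\subsection{Complex Analysis}

For a character $\chi$ of $C$, let $\chi_\fp$ be its pullback to the summand $M^{G_\fp}$ of $\Div$, and put
\[
\Psi(s,\chi)=\sum_{x\in\Div}\chi(x)\|x\|^{-s}
=\prod_{\fp\notin S}\ \sum_{m\in M^{G_\fp}}\chi_\fp(m)|\fp|^{-\ind(m)s}.
\]
This converges absolutely for $\re s>1/a$.

\begin{lemma}\label{lem:euler}
\begin{enumerate}[(i)]
\item For each $\epsilon>0$ there is $\eta=\eta(k,G,\epsilon)\in(0,1)$ such that, on $\re s>(1-\eta)/a$, the function $w(s)\Psi(s,\chi)$ is holomorphic and $\ll R_S^\epsilon(1+|\im s|)^\epsilon$, uniformly in $\chi$.
\item If $A=T$, then $\sum_{x\in\Lambda}\|x\|^{-s}\gg_{\pi,S}(s-1/a)^{-b(\pi)}$ as $s$ decreases to $1/a$.
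\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_1,\dots,k_r$ be the factors of $E$ that belong to orbits of index $a$, so $r\le b\le e$. By Lemma~\ref{lem:kummer}, $\chi\circ\rho$ restricts to a ray class character $\chi_i$ of $k_i$ modulo $\fm$. Write
\begin{equation}\label{eq:factor}
\Psi(s,\chi)=U(s,\chi)\prod_{i=1}^rL(as,\chi_i).
\end{equation}
With $u=|\fp|^{-s}$, the Euler factor of $U$ at $\fp\notin S$ is
\[
\Bigl(\sum_{m\in M^{G_\fp}}\chi_\fp(m)u^{\ind(m)}\Bigr)\prod_o\bigl(1-\chi(\rho(\fP_o))u^{a|o|}\bigr),
\]
where $o$ runs over the $G_\fp$-orbits of elements of index $a$. The orbits of size one cancel the terms in $u^a$. So for $|u|\le1$ this factor differs from $1$ by at most $e2^e|u|^{a+1}$. If $\eta\le1/(2a+2)$ and $\re s>(1-\eta)/a$, then $(a+1)\re s>1+1/(2a)$. Hence $U$ is holomorphic and $O(1)$ on this half-plane.

Since $k_i/k$ has degree at most $e$ and is unramified outside $S$, the usual bound for the different gives $|\disc(k_i/\Q)|\ll R_S^e$. The norm of $\fm$ in $k_i$ is also $\ll R_S^e$. As $|as-1|\le|as+1|$ on our half-plane, \eqref{eq:convexity} gives
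\[
w(s)\Psi(s,\chi)\ll_\eta\bigl(R_S(1+|\im s|)\bigr)^{4e^2[k:\Q]\eta}.
\]
Taking $\eta$ small proves (i).

In (ii) we have $r=b(\pi)$. The value $U(1/a,1)$ is an absolutely convergent product of positive factors, so by \eqref{eq:factor} the series $\Psi(s,1)$ has a pole of order $b(\pi)$ at $1/a$. Let $Y\subset\Div$ be a set of representatives for the finite group $C$. The index is subadditive, so $\|x\|\le\|x+y\|\,\|y\|$. For real $s>1/a$ it follows that
\[
\Psi(s,1)=\sum_{y\in Y}\sum_{x\in\Lambda}\|x+y\|^{-s}\le\Bigl(\sum_{y\in Y}\|y\|^s\Bigr)\sum_{x\in\Lambda}\|x\|^{-s}.\qedhere
\]
\end{proof}

\section{Groups with an Abelian Normal Subgroup}\label{sec:main}

All that we need about the fibers of $q_*$ is contained in one statement.

\begin{theorem}\label{thm:fiber}
For $\pi\in\Pi$, the series $\Phi_\pi(s)=\sum_{\psi\in q_*^{-1}(\pi)}|\disc\psi|^{-s}$ converges for $\re s>1/a$ and has the following properties.
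\begin{enumerate}[(i)]
\item For each $\epsilon>0$ there is $\eta>0$, independent of $\pi$, such that $w(s)\Phi_\pi(s)$ is holomorphic on $\re s>(1-\eta)/a$ and satisfies there
\[
w(s)\Phi_\pi(s)\ll h(\pi)\,d(\pi)^{-\re s+\epsilon}(1+|\im s|)^\epsilon .
\]
\item $\Phi_\pi(s)\gg_\pi(s-1/a)^{-b(\pi)}$ as $s$ decreases to $1/a$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $G$-extension is the fixed field of $\psi^{-1}(\Stab_G(1))$ for some $\psi\in\Sur(G_k,G)$. The automorphisms of $G$ preserving $\Stab_G(1)$ act simply transitively on the choices of $\psi$. So it suffices to count surjections.

Suppose $\theta<1/a$. Choose $\epsilon$, and then $\eta$, small enough that $(1-\eta)/a-\epsilon>\theta$. By \eqref{eq:hyp} and partial summation, $\sum_\pi h(\pi)d(\pi)^{-(1-\eta)/a+\epsilon}$ converges. Put
\[
\Phi(s)=\sum_{\psi\in\Sur(G_k,G)}|\disc\psi|^{-s}=\sum_{\pi\in\Pi}\Phi_\pi(s).
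\]
By Theorem~\ref{thm:fiber}(i), the series $\sum_\pi w(s)\Phi_\pi(s)$ converges locally uniformly on $\re s>(1-\eta)/a$ and is $\ll(1+|\im s|)^\epsilon$. Thus $\Phi$ continues to this half-plane, and its only possible singularity is a pole of order at most $b$ at $1/a$. The order is exactly $b$ by Theorem~\ref{thm:fiber}(ii), because $\Phi(s)\ge\Phi_\pi(s)$ for every $\pi$ and every real $s>1/a$. Landau's theorem now gives (i).

For any $\theta$, Theorem~\ref{thm:fiber}(i) at $s=1/a+\epsilon$ gives
\begin{equation}\label{eq:rankin}
\#\cF_{n,k}(G;X)\le X^{1/a+\epsilon}\sum_{D(\pi)\le X}\Phi_\pi(1/a+\epsilon)
\ll X^{1/a+\epsilon}\sum_{D(\pi)\le X}\frac{h(\pi)}{d(\pi)^{1/a}}.
\end{equation}
Every $\pi$ here has $d(\pi)\le X$. If $\theta\ge1/a$, the last sum is therefore $\ll X^{\theta-1/a}\log 2X$ by \eqref{eq:hyp}, which gives (ii).
\end{proof}

\begin{remark}\label{rem:step}
One may assume \eqref{eq:step} instead of \eqref{eq:hyp}. If $\theta<1/a$, then \eqref{eq:step} implies \eqref{eq:hyp} with exponent $1/a-\epsilon$ for small $\epsilon$. If $\theta\ge1/a$, insert \eqref{eq:step} into \eqref{eq:rankin}.
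\end{remark}

\subsection{Proving Theorem~\ref{thm:fiber}}

Let $S\supseteq S(\pi)$ be finite. For $H\le G$, let $\cL_H$ be the set of all homomorphisms $\psi\colon G_k\to H$ with $q\circ\psi=\pi$. Suppose $\cL_H$ is nonempty. Then $HT=G$, so $A=H\cap T$ is normal in $G$, and we may use the notation of Section~\ref{sec:divisors}. The group $Z^1(G_k,A)$ acts simply transitively on $\cL_H$ by $(f\psi)(\sigma)=f(\sigma)\psi(\sigma)$.

For $\fp\notin S$, each $\psi\in\cL_H$ restricts to a $G_\fp$-equivariant homomorphism $I_\fp\to A$. So $\dv\psi\in\Div$ is defined just as for cocycles, and
\[
\dv(f\psi)=\dv f+\dv\psi,\qquad |\disc\psi|=|\disc\psi|_S\,\|\dv\psi\|.
\]

Multiplying by a coboundary amounts to conjugating by an element of $A$. Hence two elements of $\cL_H$ lie in the same $Z$-orbit exactly when their restrictions to $G_v$ are $A$-conjugate for every $v\in S$. In particular, $|\disc\psi|_S$ is constant on orbits. Let $Z_0$ be the kernel of $\dv$ on $Z$. An element of $Z_0$ represents a class in $H^1_{ur}(k,T(\pi))$, and a class contains at most $|T|$ cocycles, so
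\begin{equation}\label{eq:kernel}
|Z_0|\le|T|\,h(\pi).
\end{equation}
The map $\dv$ sends an orbit $Z\psi_0$ onto the coset $\dv\psi_0+\Lambda$, with fibers of size $|Z_0|$. By orthogonality of characters, for $\re s>1/a$,
\begin{align}
\sum_{\psi\in Z\psi_0}|\disc\psi|^{-s}
&=|Z_0|\,|\disc\psi_0|_S^{-s}\sum_{x\in\dv\psi_0+\Lambda}\|x\|^{-s}\label{eq:orbit}\\
&=|Z_0|\,|\disc\psi_0|_S^{-s}\cdot\frac1{|C|}\sum_{\chi\in\widehat C}\overline{\chi(\dv\psi_0)}\,\Psi(s,\chi).\label{eq:average}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
For convergence and (i), take $S=S(\pi)$. A prime ramified in $\pi$ divides the discriminant of every lift, so $R_S\ll d(\pi)$. Define integers $c_H$ by requiring $\sum_{H'\le H\le G}c_H$ to be $1$ for $H'=G$ and $0$ for each proper subgroup $H'$. Every surjective lift has $|\disc\psi|_S\ge d(\pi)$, so
\[
\Phi_\pi(s)=\sum_{H\le G}c_H\sum_{\substack{\psi\in\cL_H\\ |\disc\psi|_S\ge d(\pi)}}|\disc\psi|^{-s}.
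\]
Each inner sum runs over a union of $Z$-orbits. The number of orbits is at most
\[
\prod_{v\in S}|\Hom(G_v,G)|\ll|G|^{2|S|}\ll d(\pi)^\epsilon,
\]
because each factor is finite and the tame quotient of $G_v$ has two generators. By \eqref{eq:kernel}, \eqref{eq:average}, and Lemma~\ref{lem:euler}(i), the product of $w(s)$ with the series of any one of these orbits is holomorphic on $\re s>(1-\eta)/a$ and is
\[
\ll h(\pi)\,d(\pi)^{-\re s+\epsilon}(1+|\im s|)^\epsilon .
\]
Summing over the orbits and over $H$, and halving $\epsilon$, proves (i).

For (ii), take $H=G$ and fix $\psi_0\in q_*^{-1}(\pi)$. By Chebotarev's theorem we may choose $S$ to contain the primes ramified in $\psi_0$ and, for each conjugacy class of $G$, a prime whose Frobenius $\psi_0$ sends into that class. The image of any $\psi\in Z\psi_0$ then meets every conjugacy class. A finite group is not the union of the conjugates of a proper subgroup, so $Z\psi_0\subseteq q_*^{-1}(\pi)$. Since $\dv\psi_0=0$, part (ii) follows from \eqref{eq:orbit} and Lemma~\ref{lem:euler}(ii).
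\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Nilpotent Groups}

\begin{proof}[Proof of Corollary~\ref{cor:nilpotent}]
Let $T$ be generated by the elements of index $a(G)$. A $G$-extension exists by Shafarevich's theorem for solvable groups \cite[Theorem 9.6.1]{NSW}.

Fix $S$. A pair $(\pi,f)$, with $S(\pi)=S$ and $f$ a cocycle of unramified class, is a homomorphism $G_k\to T\rtimes(G/T)$ unramified outside $S$. The target is nilpotent, so it has a central series with quotients of prime order $\ell$. At each step two lifts differ by a character $G_k\to\Z/\ell\Z$ unramified outside $S$. There are $O(\ell^{|S|})$ such characters, since the restrictions to inertia determine one up to $O(1)$ choices. Hence $\sum_{S(\pi)=S}h(\pi)\ll R_S^\epsilon$.

Elements outside $T$ have index at least $a+1$, so $d(\pi)\gg R_{S(\pi)}^{a+1}$. Thus \eqref{eq:hyp} holds with $\theta=1/(a+1)+\epsilon$, and Theorem~\ref{thm:main}(i) applies.
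\end{proof}

\subsection{Imprimitive Groups}

\begin{proof}[Proof of Corollary~\ref{cor:imprimitive}]
We argue as in \cite[Section 5.2]{ALOWW}. Let $F$ be the $B$-extension defined by $\pi$. The field of any surjective lift has degree $|V|$ over $F$, so $d(\pi)\ge|\disc(F/k)|^{|V|}$. The module $V^m$ is induced from the trivial $G_F$-module $V$. By Shapiro's lemma we get a map
\[
H^1(k,T(\pi))\to H^1(k,V^m)=\Hom(G_F,V),
\]
whose kernel has order at most $|V|^m$. It is given by restriction and projection, so it sends unramified classes to unramified homomorphisms. Therefore $h(\pi)\ll|\Hom(\Cl_F,V)|$. Each $F$ comes from $O(1)$ maps $\pi$, so \eqref{eq:hyp} holds with exponent $\theta/|V|$.
\end{proof}

\subsection{Central Subgroups}

\begin{proposition}\label{prop:central}
If $T$ is central in $G$, then $D(\pi)\ll d(\pi)$. In this case Theorem~\ref{thm:main} therefore holds with the hypothesis exactly as printed in \cite[Theorem 1.11]{ALOWW}.
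\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:kummer} to the trivial module $A=T$ and the set $S_0$ of places dividing $|G|\infty$. Fix representatives for $C$, and fix a surjection $(g_1,\dots,g_r)\colon G_k\to T^r$ with $2^r>|G|$. Let $S_1\supseteq S_0$ be a finite set containing the supports of the representatives and the primes ramified in the $g_i$. None of these choices involves $\pi$.

Let $\psi$ attain the minimum $d(\pi)$, and let $x\in\Div$ record its ramification outside $S(\pi)$. Choose $f\in Z$ with $x+\dv f$ supported on $S_1$. Then $f\psi$ is unramified outside $S(\pi)\cup S_1$, and it agrees with $\psi$ on $I_\fp$ for $\fp\in S(\pi)\setminus S_1$. The same is true of each $g_if\psi$, so $|\disc(g_if\psi)|\ll d(\pi)$.

The group $N=\ker(f\psi)$ has index at most $|G|<2^r$ in $G_k$, so $g_i(N)=T$ for some $i$. For this $i$, the image of the lift $g_if\psi$ contains $T$, and hence equals $G$.
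\end{proof}

\end{document}
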